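\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\e}{\mathbf e}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Multiset Codes and the Code--Anticode Bound---\\Nonexistence of Perfect Codes in $A_m$ Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study codes that store information in multisets over a $q$-ary alphabet and correct $h$ deletions. Kova\v{c}evi\'c and Tan bounded their size by a code--anticode argument, and showed that the bound is asymptotically attained when $q\le3$, when $h=1$, and when $h=2$ and $q-1$ is a prime power. We prove that its leading constant can be lowered for every $q\ge4$ and every $h\ge3$. In particular, the lattice $A_m$ contains no $r$-perfect code, linear or not, for any $m\ge3$ and $r\ge2$. This is the analog of the Golomb--Welch conjecture for $A_m$. It also follows that there is no perfect Sidon set of order $h\ge3$ with more than three elements.
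\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{hen} a channel or a storage medium destroys the order of symbols, the receiver learns only how many times each symbol occurs. Codewords are then multisets, and error correction becomes a packing problem in a discrete simplex. This paper asks when such a packing can be asymptotically perfect.

\subsection{The coding problem}

A multiset of cardinality $n$ over $[q]=\{0,\ldots,q-1\}$ is identified with its multiplicity vector, a point of
\[
\triangle_n^{q-1}=\Big\{x\in\mathbb Z^q: x_i\ge0,\ \sum_i x_i=n\Big\}.
\]
A code corrects $h$ deletions exactly when its minimum distance in the metric $d_1(x,y)=\frac12\sum_i|x_i-y_i|$ exceeds $h$ \cite[Thm 2]{KT}. Let $M_q(n,h)$ be the largest size of such a code. Away from its boundary, the simplex looks like the lattice $A_{q-1}=\{x\in\mathbb Z^q:\sum_ix_i=0\}$.

Let $S_m(a,b)$ be the set of vectors in $\mathbb Z^m$ whose positive entries sum to at most $a$ and whose negative entries sum to at least $-b$. Put
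\[
\beta(h,q)=\big|S_{q-1}(\lceil h/2\rceil,\lfloor h/2\rfloor)\big| .
\]
Let $\phi(h,q)$ be the least order of an Abelian group containing a $q$-element $B_h$ set (Sidon set of order $h$), i.e., a set whose $h$-term sums are distinct up to the order of the terms. Kova\v{c}evi\'c and Tan \cite[Thm 15]{KT} proved that, for fixed $q,h$ and $n\to\infty$,
\begin{equation}\label{eq:KT}
\frac{n^{q-1}}{(q-1)!\,\phi(h,q)}\lesssim M_q(n,h)\lesssim\frac{n^{q-1}}{(q-1)!\,\beta(h,q)},
\end{equation}
where $f\lesssim g$ means $\limsup f/g\le1$. The two sides agree if $q\le3$, if $h=1$, or if $h=2$ and $q-1$ is a prime power \cite[Cor.\ 16]{KT}.

\subsection{Earlier work}

The cases just listed come from tilings by $S_{q-1}(\lceil h/2\rceil,\lfloor h/2\rfloor)$. For $h=2r$ such a tiling is an $r$-perfect code in $A_{q-1}$, and in general it is a diameter-perfect code. Whether there are examples with other parameters is one of the open problems of \cite[Sec.\ VI]{KT}. That paper excludes these tilings in each dimension $m\ge3$ once the radius exceeds an unspecified threshold $r_0(m)$; see \cite[Thm 10]{KT} and the remark after \cite[Thm 11]{KT}.

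The lattice case, that of \emph{perfect} $B_h$ sets, was related to packings of simplices in \cite{KT17}. Recently Kova\v{c}evi\'c \cite{K26} excluded lattice tilings for all $h\ge3$ in dimension three. Perfect codes in the finite simplex were classified in \cite{KV}, but this does not decide whether \eqref{eq:KT} is asymptotically attained. Further constructions and finite-length bounds appear in \cite{KEZ1,KEZ2}.

The corresponding question for the Lee metric on $\mathbb Z^m$ is the Golomb--Welch conjecture \cite{GW}, recently proved by Chen, Huang, and Luo \cite{CHL}. We use no results on the Lee metric, but several of our tools have predecessors there. Partitions of the coordinate directions at a boundary point, their deficits, and averaged integer moment inequalities all appear in \cite{CHL}, as does the standard compactness passage from non-tiling to a density gap. Leung and Zhou \cite{LZ} combined congruences with moment counts for lattice tilings of radius two. Zhang and Zhou \cite{ZZ} used local designs to bound the dimension quadratically in the radius, as we do in Lemma~\ref{lem:fisher}.

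\subsection{Main results and paper organization}

\begin{theorem}\label{thm:main}
For every $q\ge4$ and $h\ge3$ there is $\varepsilon=\varepsilon(q,h)>0$ such that, as $n\to\infty$,
\[
M_q(n,h)\lesssim(1-\varepsilon)\,\frac{n^{q-1}}{(q-1)!\,\beta(h,q)} .
\]
\end{theorem}

Neither hypothesis can be weakened. Together with \cite[Cor.\ 16]{KT}, the theorem shows that for $h\ne2$ the upper bound in \eqref{eq:KT} is asymptotically attained if and only if $q\le3$ or $h=1$.

\begin{corollary}\label{cor:perfect}
Let $m\ge3$.
\begin{itemize}
\item[(a)] For $h\ge3$, the set $S_m(\lceil h/2\rceil,\lfloor h/2\rfloor)$ does not tile $\mathbb Z^m$ by translations.
\item[(b)] For $r\ge2$, there is no $r$-perfect code in $(A_m,d_1)$.
\item[(c)] For $h\ge3$, we have $\phi(h,m+1)>\beta(h,m+1)$.
\end{itemize}
\end{corollary}

No linearity or periodicity is assumed. Part (b) replaces the threshold $r_0(m)$ of \cite[Thm 10]{KT} by $2$.

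Section~\ref{sec:general} reduces Theorem~\ref{thm:main} to a tiling problem and studies the points at which tiles meet. Its central fact is an exact formula for the average number of tiles at such a point, which persists when one of the contacts is partly prescribed (Lemma~\ref{lem:res}). For a suitable contact the average equals the least possible value, so the number of tiles is forced (Lemma~\ref{lem:rigid}). Sections~\ref{sec:four} and~\ref{sec:three} derive a contradiction for $h\ge4$ and for $h=3$, respectively. Section~\ref{sec:proof} completes the proofs, and Section~\ref{sec:end} states what remains open.

\section{General properties of tight codes}\label{sec:general}

Throughout, $q\ge4$ and $h\ge3$ are fixed, and
\[
r=\lfloor h/2\rfloor,\qquad p=\lceil h/2\rceil,\qquad k=r+1,\qquad \beta=\beta(h,q).
\]
A $j$-multiset is a non-negative vector $\lambda\in\mathbb Z^q$ with coordinate sum $|\lambda|=j$. Containment of multisets is the coordinatewise order, and $\e_i$ is the $i$'th unit vector. We write $s(\lambda)$ for the size of the support of $\lambda$, and $V_\lambda$ for the complement of the support in $[q]$. The \emph{deficit} of $\lambda$ is $\delta(\lambda)=|\lambda|-s(\lambda)$, and $\lambda$ is \emph{simple} if $\delta(\lambda)=0$. Two multisets are \emph{disjoint} if their supports are.

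\subsection{Reduction to a tiling problem}

Let $H_j=\{x\in\mathbb Z^q:\sum_ix_i=j\}$ and $K_L=\{-L,\ldots,L\}^q$. Let $B(a,b)\subset H_{a-b}$ be the set of all differences of an $a$-multiset and a $b$-multiset. Dropping coordinate $0$ maps $B(a,b)$ bijectively onto $S_{q-1}(a,b)$. Hence $B(r,p)$ and $B(p,r)$ both have $\beta$ points. They have diameter at most $h$, so their translates by the words of a code of minimum distance $>h$ are disjoint.

\begin{definition}
A code $\C\subseteq A_{q-1}$ is tight if its minimum distance exceeds $h$ and
\[
\C+B(r,p)=H_{r-p},\qquad \C+B(p,r)=H_{p-r}.
\]
\end{definition}

\begin{lemma}\label{lem:compact}
If $\limsup_{n}\beta M_q(n,h)/|\triangle_n^{q-1}|\ge1$, then a tight code exists.
\end{lemma}
\begin{IEEEproof}
Take optimal codes $\C_n$ along a sequence realizing the upper limit. For $\{a,b\}=\{r,p\}$, the sets $c+B(a,b)$, $c\in\C_n$, are disjoint subsets of $\{x\in H_{n+a-b}:x_i\ge-h\}$. The latter set has $|\triangle_n^{q-1}|+O(n^{q-2})$ points, so only $o(n^{q-1})$ of them are uncovered.

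Fix $L$. For large $n$ there is therefore an $x\in\triangle_n^{q-1}$, with all coordinates at least $L$, such that $x+K_L$ contains no uncovered point for either choice of $(a,b)$. The code $\C_n-x$ satisfies both covering conditions inside $K_L$. Let $L\to\infty$, and pass to a subsequence along which the indicator functions of these codes converge pointwise. Each individual distance or covering condition involves finitely many points, so the limit is tight.
\end{IEEEproof}

From now until the end of Section~\ref{sec:three}, $\C$ is a tight code. Its translates and its negative $-\C$ are tight as well. In local arguments we translate a chosen codeword to $0$.

\subsection{Designs around a codeword}

Let $0\in\C$. A \emph{neighbor} is a codeword at distance $h+1$ from $0$. We write it as $u-v$, where $u,v$ are disjoint $(h+1)$-multisets. If a nonzero codeword is a difference of two $(h+1)$-multisets, then the minimum distance forces them to be disjoint, and the codeword is a neighbor.

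\begin{lemma}\label{lem:design}
Let $\{a,b\}=\{r,p\}$, and let $\lambda,\kappa$ be disjoint multisets with $|\lambda|=a+1$ and $|\kappa|=b+1$. Exactly one neighbor $u-v$ satisfies $u\ge\lambda$ and $v\ge\kappa$.
\end{lemma}
\begin{IEEEproof}
The point $\lambda-\kappa$ lies outside $B(a,b)$, so it lies in $c+B(a,b)$ for a unique codeword $c\neq0$. Thus $c=(\lambda+\alpha')-(\kappa+\alpha)$ with $|\alpha|=a$ and $|\alpha'|=b$, which is a neighbor of the required kind. Conversely, every such neighbor $c$ has $\lambda-\kappa\in c+B(a,b)$.
\end{IEEEproof}

For $|\lambda|\in\{r+1,p+1\}$ with $V_\lambda\ne\emptyset$, put
\[
\D_\lambda=\{v:\ u-v\text{ is a neighbor with }u\ge\lambda\},
\]
and call its members \emph{blocks}. By Lemma~\ref{lem:design}, each block comes from just one neighbor, and every $(h+2-|\lambda|)$-multiset on $V_\lambda$ is contained in exactly one block.

\subsection{Junctions}

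\begin{definition}
A junction is a point $y=c+\lambda-\nu$, where $c\in\C$ and $\lambda,\nu$ are disjoint multisets with $|\lambda|=k$, $|\nu|=p$. Let $(\lambda_j,\nu_j)$, $1\le j\le X(y)$, be all the pairs that represent $y$ in this way. The $\lambda_j$ are the parts of $y$, and $\Delta(y)=\sum_j\delta(\lambda_j)$.
\end{definition}

\begin{lemma}\label{lem:parts}
Let $0\in\C$ and let $y=\lambda-\nu$ be a junction represented as above. Its parts other than $\lambda$ are the multisets $v-\nu$ with $v\in\D_\lambda$, $v\ge\nu$. The supports of all its parts partition $[q]$, and so
\begin{equation}\label{eq:Delta}
\Delta(y)=kX(y)-q .
\end{equation}
\end{lemma}
\begin{IEEEproof}
If $y=c+\lambda'-\nu'$ with $c\ne0$, then $c=(\lambda+\nu')-(\nu+\lambda')$ is a neighbor. Conversely, a neighbor $u-v$ with $u\ge\lambda$, $v\ge\nu$ yields the pair $(v-\nu,u-\lambda)$. For each $i\in V_\lambda$, exactly one block contains $\nu+\e_i$, so exactly one part contains $i$.
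\end{IEEEproof}

If $h$ is odd, then $p=k$, and $-y$ is a junction of $-\C$ represented by the pairs $(\nu_j,\lambda_j)$. Hence the supports of the $\nu_j$ also partition $[q]$, we have $\Delta(y)=\sum_j\delta(\nu_j)$, and the two lemmas below remain valid with the roles of $\lambda$ and $\nu$ exchanged. We refer to this as \emph{reflection}.

Let $\lambda$ be a $k$-multiset with $N=|V_\lambda|\ge1$, and let $\nu_0$ be a $(p-r)$-multiset on $V_\lambda$. Thus $\nu_0=0$ for even $h$, and $\nu_0$ is a unit vector for odd $h$. Let $\R(\lambda,\nu_0)$ be the set of junctions $\lambda-\nu$, where $\nu\ge\nu_0$ is a $p$-multiset on $V_\lambda$. There are $\binom{N+r-1}{r}$ of them.

\begin{lemma}\label{lem:res}
Every $k$-multiset on $V_\lambda$ is a part of exactly one junction in $\R(\lambda,\nu_0)$. The average of $\Delta$ over $\R(\lambda,\nu_0)$ is $r+\delta(\lambda)$.
\end{lemma}
\begin{IEEEproof}
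A $k$-multiset $\lambda'$ on $V_\lambda$ is a part of $\lambda-\nu$ if and only if $\lambda'+\nu$ is a block. Exactly one block contains the $(p+1)$-multiset $\lambda'+\nu_0$, which proves the first claim. The average of $X-1$ is therefore $\binom{N+r}{r+1}/\binom{N+r-1}{r}=(N+r)/k$. Now use \eqref{eq:Delta} and $N=q-k+\delta(\lambda)$.
\end{IEEEproof}

Define $d\in\{0,\ldots,r\}$ by
\[
d\equiv1-q\pmod k .
\]
By \eqref{eq:Delta} and $\Delta\ge0$, every junction satisfies
\begin{equation}\label{eq:J}
\Delta(y)=r+d+kJ(y)\quad\text{for an integer }J(y)\ge-1 .
\end{equation}
The value $J=-1$ corresponds to $\Delta=d-1$.

\begin{lemma}\label{lem:rigid}
A junction that has a part of deficit $d$ satisfies $\Delta=r+d$.
\end{lemma}
\begin{IEEEproof}
After a translation, the junction belongs to some $\R(\lambda,\nu_0)$ with $\delta(\lambda)=d$. All members of this set have $\Delta\ge d$, hence $J\ge0$. By Lemma~\ref{lem:res}, the average of $J$ over the set is $0$.
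\end{IEEEproof}

\subsection{Averaging over the code}

For a bounded function $f$ supported on one of the sets $H_j$, put
\[
\av f=\lim_{L}\frac{1}{|\C\cap K_L|}\sum_{y\in K_L}f(y).
\]
Only finitely many functions will be averaged, and $L$ runs through a fixed sequence along which all these limits exist. Functions defined on junctions or on codewords are extended by zero.

Suppose that $g(c,y)$ is bounded and vanishes when $y$ is sufficiently far from the codeword $c$. Then the functions $y\mapsto\sum_cg(c,y)$ and $c\mapsto\sum_yg(c,y)$ have the same average. Indeed, their sums over $K_L$ differ by $O(L^{q-2})$, while $|\C\cap K_L|$ is of order $L^{q-1}$. We call this \emph{double counting}.

\section{Codes correcting at least four deletions}\label{sec:four}

In this section $h\ge4$, so $r\ge2$. Local arguments will exclude small alphabets and the residues $d=0,1$. An averaging argument will exclude the other residues.

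\subsection{Local obstructions}

\begin{lemma}\label{lem:small}
We have $q\ge r+3$.
\end{lemma}
\begin{IEEEproof}
Suppose $4\le q\le r+2$, and fix a set $\R=\R(k\e_0,\nu_0)$. There are $\binom r{q-3}\ge2$ different $k$-multisets with support $\{2,\ldots,q-1\}$. By Lemmas~\ref{lem:parts} and~\ref{lem:res} they are parts of different junctions in $\R$, and each of these junctions has $k\e_1$ as its remaining part. But $k\e_1$ is a part of only one junction in $\R$.
\end{IEEEproof}

Fix a $k$-multiset $\lambda$ and a $(p-1)$-multiset $\nu'$ on $V_\lambda$. The $(k+1)$-multisets $\Lambda=v-\nu'$, where $v\in\D_\lambda$ and $v\ge\nu'$, will be called \emph{lines}. Every $2$-multiset on $V_\lambda$ lies in exactly one line. The parts of the junction $\lambda-\nu'-\e_b$ other than $\lambda$ are the multisets $\Lambda-\e_b$, where $\Lambda$ runs over the lines through $b$.

\begin{lemma}\label{lem:d0}
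We have $d\ne0$.
\end{lemma}
\begin{IEEEproof}
Suppose $d=0$ and take $\lambda=k\e_0$, which has deficit $r$. If a junction $\lambda-\nu$ has a simple part, then $\Delta=r$ by Lemma~\ref{lem:rigid}, so all its parts other than $\lambda$ are simple. Such a junction exists by Lemma~\ref{lem:res}, since $|V_\lambda|=q-1\ge k$. Fix a $(p-1)$-multiset $\nu'$ contained in its $\nu$.

Call $b\in V_\lambda$ \emph{good} if $\lambda-\nu'-\e_b$ has a simple part. There is at least one good point. For any line $\Lambda$ through $b$, the point $b$ is good if and only if $\Lambda-\e_b$ is simple.

Let $b$ be good. The line $\Lambda_b$ containing $2\e_b$ consists of $2\e_b$ and $r$ further distinct points, none of which is good. Every other line through $b$ is simple, so all its points are good. Each point lies on a line with $b$. Hence the points that are not good are precisely the $r$ further points of $\Lambda_b$.

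By Lemma~\ref{lem:small} there are $q-1-r\ge2$ good points. If $b,b'$ are two of them, the distinct lines $\Lambda_b$ and $\Lambda_{b'}$ share $r\ge2$ points, a contradiction.
\end{IEEEproof}

The next proof adapts the usual Fisher-type argument for Steiner systems.

\begin{lemma}\label{lem:fisher}
We have $q\ge k^2+2$.
\end{lemma}
\begin{IEEEproof}
Take a $k$-multiset $\lambda$ of deficit $d$. Then $N=|V_\lambda|=q-k+d$ exceeds $1$ and is congruent to $1$ modulo $k$, so $N\ge k+1$. By Lemma~\ref{lem:rigid}, every $p$-multiset on $V_\lambda$ lies in exactly $R=(N+r)/k$ blocks. Thus, for every choice of $\nu'$, each point lies on $R$ lines. Joining a point outside a line $\Lambda$ to the points of $\Lambda$ shows that
\begin{equation}\label{eq:join}
s(\Lambda)<N\quad\Longrightarrow\quad R\ge s(\Lambda).
\end{equation}
Every $(k+1)$-multiset contained in a block is a line for some $\nu'$.

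Suppose $N=k+1$, so that $R=2$. Some block contains a simple $k$-multiset. This block has a repeated point, because its cardinality $k+p$ exceeds $N$. It therefore contains a line with support of size exactly $k$, and \eqref{eq:join} gives $R\ge k\ge3$. Hence $N>k+1$.

Now take a $p$-multiset on $V_\lambda$ with support of size $r$. The $R$ blocks containing it cover the other $N-r$ points. The inequality $N>k+1$ is equivalent to $R<N-r$, so one of these blocks has support of size at least $r+2=k+1$. It contains a simple line, and \eqref{eq:join} gives $R\ge k+1$. Thus $N\ge k^2+1$, and $q>N$.
\end{IEEEproof}

\begin{lemma}\label{lem:d1}
We have $d\ne1$.
\end{lemma}
\begin{IEEEproof}
Suppose $d=1$, and put $N=q-1$. A junction in $\R(k\e_0,\nu_0)$ with a part of deficit $1$ has $\Delta=r+1$. Since $k\e_0$ contributes $r$, it has just one such part. There are $r\binom Nr$ different $k$-multisets of deficit $1$ on $N$ points. Lemmas~\ref{lem:res} and~\ref{lem:fisher} thus give
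\[
r\le\frac{\binom{N+r-1}r}{\binom Nr}=\prod_{i=0}^{r-1}\Big(1+\frac{r-1}{N-i}\Big)\le\exp\frac{r(r-1)}{r^2+r+3}.
\]
The right side is less than $2$ for $r=2$, and less than $3$ for all $r$.
\end{IEEEproof}

\subsection{The remaining residues}

We now have $2\le d\le r$ and $q\ge k^2+2$. Put $t=d-1$, so that $1\le t\le r-1$.

Let $\omega(\nu)$ be the number of $(p-r)$-multisets contained in $\nu$. It equals $1$ for even $h$ and $s(\nu)$ for odd $h$. For $0\le i\le r$, let $w_i$ be the sum of $\omega(\nu)$ over all disjoint pairs $(\lambda,\nu)$ with $|\lambda|=k$, $|\nu|=p$, $\delta(\lambda)=i$. With $N_i=q-k+i$,
\begin{equation}\label{eq:w}
w_i=\binom q{k-i}\binom ri\,N_i^{\,p-r}\binom{N_i+r-1}r .
\end{equation}
Set $w_k=0$. At a junction, let $Z_i$ be the sum of $\omega(\nu_j)$ over those $j$ for which $\delta(\lambda_j)=i$. Summing Lemma~\ref{lem:res} over $\lambda$ and $\nu_0$, and double counting, we obtain
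\begin{equation}\label{eq:Z}
\av{Z_i}=w_i,\qquad \av{kJZ_i}=(i-d)w_i .
\end{equation}
Define
\[
\Phi=\sum_i(qi-kt)Z_i,\qquad Q=\av{kJ\Phi},\qquad F_j=\sum_i i(i-1)\cdots(i-j+1)\,w_i ,
\]
with $F_0=\sum_iw_i$. We shall bound $Q$ from above using \eqref{eq:Z}, and from below by comparing the signs of $J$ and $\Phi$.

\begin{lemma}\label{lem:upper}
We have $(q-2)F_2\le r(r-1)F_1$ and $Q\le-\frac{r-1}kF_1$.
\end{lemma}
\begin{IEEEproof}
Put $P_i=(k-i)(r-i)(q-1+i)$. By \eqref{eq:w}, for $0\le i\le r$,
\begin{equation}\label{eq:ratio}
\frac{P_i}{N_i(N_i+1)}\,w_i\le(i+1)w_{i+1}\le\frac{P_i}{N_i^2}\,w_i ,
\end{equation}
with equality on the left for even $h$ and on the right for odd $h$.

Multiply the left inequality by $N_i(N_i+1)$, sum over $i$, and shift the index. This gives $\sum_i[iN_i(N_i-1)-P_i]w_i\ge0$. The bracket equals $(q-1)(i(i-1)+qi-kr)$, so
\begin{equation}\label{eq:F0}
krF_0\le F_2+qF_1 .
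\end{equation}
Multiplying the right inequality by $iN_i^2$ gives, in the same way, $\sum_{i\ge1}[(i-1)(N_i-1)^2-P_i]\,iw_i\le0$. With $j=i-1\ge0$, this bracket equals
\[
(q-3)j^2+(q^2-3q+3r+1)j-qr(r-1)\ \ge\ q\big((q-2)j-r(r-1)\big),
\]
where we used $j^2\ge j$. The first claim follows.

By \eqref{eq:Z}, then \eqref{eq:F0} and $td/r\le r-1$,
\begin{align*}
Q&=\sum_i(i-d)(qi-kt)w_i=qF_2-t(q+k)F_1+ktd\,F_0\\
&\le(q+r-1)F_2-t\Big(k+\frac{q(r-d)}r\Big)F_1 .
\end{align*}
Since $q-2\ge k^2$, the first claim yields
\[
(q+r-1)F_2\le r(r-1)\Big(1+\frac1k\Big)F_1=\Big(k(r-1)-\frac{r-1}k\Big)F_1 .
\]
Since $q\ge kr$, we also have $t(k+q(r-d)/r)\ge kt(r-t)\ge k(r-1)$. Together these prove the second claim.
\end{IEEEproof}

\begin{lemma}\label{lem:lower}
We have $Q>-\frac{r-1}kF_1$.
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:J}, $\Delta=t$ when $J=-1$, and $\Delta\ge2k+t$ when $J\ge1$.

\emph{Even $h$.} Here $\Phi=q\Delta-ktX=(q-t)\Delta-qt$. This is negative when $J=-1$. It is positive when $J\ge1$, because then $\Delta>2t$, and $q>2t$. Hence $J\Phi\ge0$ and $Q\ge0$.

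\emph{Odd $h$.} Since $\sum_js(\nu_j)=q$, we have $\Phi=q(W-kt)$, where $W=\sum_js(\nu_j)\delta(\lambda_j)$. If $J=-1$, then $W\le k\Delta=kt$, so $J\Phi\ge0$.

Let $\ell$ be the least integer greater than $k-r/3$. Every $k$-multiset $\nu$ satisfies
\[
\frac r3-s(\nu)\le\delta(\nu)-\ell+1\le\binom{\delta(\nu)}\ell .
\]
If $J\ge1$, then $r\Delta/3\ge r(2k+t)/3\ge kt$, because $t\le r-1$. Using $\delta(\lambda_j)\le r\le r\,s(\lambda_j)$, we get in this case
\[
W-kt\ge-\sum_j\Big(\frac r3-s(\nu_j)\Big)\delta(\lambda_j)\ge-r\sum_j\binom{\delta(\nu_j)}\ell s(\lambda_j).
\]
Let $Z_i'$ be the sum of $s(\lambda_j)$ over those $j$ for which $\delta(\nu_j)=i$, and let $J^+=\max\{J,0\}$. We have shown that, at every junction,
\[
J\Phi\ge-qr\sum_i\binom i\ell J^+Z_i' .
\]
By reflection, \eqref{eq:Z} holds for $Z_i'$ too. It implies $\av{kJ^+Z_i'}\le kw_i$: for $i\le d$ use $J^+\le J+1$, and for $i>d$ note that $J\ge0$ wherever $Z_i'\ne0$. Consequently
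\begin{equation}\label{eq:tail}
Q\ge-qrk\,F_\ell/\ell! .
\end{equation}
If $r\le3$, then $\ell>r$ and $F_\ell=0$, so we are done.

Let $r\ge4$. Then $k-\ell\le(r-1)/3$ and $4\le\ell\le r$. For $i\ge1$ we have
\[
\frac{q-1+i}{N_i^2}\le\frac q{(q-r)^2}\le\frac1{q-2r}<\frac1{r^2}.
\]
So \eqref{eq:ratio} gives $F_{j+1}\le\theta_jF_j$ for $1\le j<r$, where $\theta_j=(k-j)(r-j)/r^2<1$. Moreover,
\[
\theta_{\ell-1}\le\frac{(r+2)(r-1)}{9r^2}\le\frac18,\qquad
\theta_{\ell-2}\le\frac{(r+5)(r+2)}{9r^2}\le\frac38 .
\]
Hence $F_\ell\le\frac3{64}F_2$. Lemma~\ref{lem:upper} and $q/(q-2)\le k/r$ give $qF_2\le k(r-1)F_1$. Substituting into \eqref{eq:tail},
\[
Q\ge-\frac{3k^3r}{64\,\ell!}\cdot\frac{r-1}kF_1 .
\]
Finally, $r\le(3\ell-4)/2$, so $3k^3r\le\frac3{16}(3\ell-2)^3(3\ell-4)$. At $\ell=4$ the right side is $1500<64\cdot4!$, and each further increment of $\ell$ multiplies it by less than $4$. Thus $3k^3r<64\,\ell!$.
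\end{IEEEproof}

Lemmas~\ref{lem:upper} and~\ref{lem:lower} contradict each other. Hence there is no tight code with $h\ge4$.

\section{Codes correcting three deletions}\label{sec:three}

Now $h=3$, $r=1$, and $p=k=2$. All blocks have cardinality four. If $|\lambda|=2$, each $3$-multiset on $V_\lambda$ lies in exactly one block of $\D_\lambda$. If $|\lambda|=3$, the same is true of each $2$-multiset. Lemma~\ref{lem:rigid} and reflection take the following form.
\begin{itemize}
\item[(O)] If $q$ is odd, a junction at which some $\lambda_j$ or $\nu_j$ is simple has $\Delta=1$.
\item[(E)] If $q$ is even, a junction at which some $\lambda_j$ or $\nu_j$ is not simple has $\Delta=2$. In particular, $\Delta\le2$ at every junction.
\end{itemize}

\subsection{Alphabets of size $q\not\equiv1\pmod3$}

\begin{lemma}\label{lem:three1}
There is no tight code with $h=3$ and $q\not\equiv1\pmod 3$.
\end{lemma}
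\begin{IEEEproof}
Here $q\ge5$. For $z\in H_1$, let $Y(z)$ be the number of representations
\begin{equation}\label{eq:rep}
z=c+3\e_i-\alpha,\qquad c\in\C,\quad \alpha\text{ a $2$-multiset with }\alpha_i=0 .
\end{equation}
We estimate $\av{Y(Y-1)}$ in two ways.

\emph{First count.} The point $z$ lies in exactly one translate of $B(2,1)$ by a codeword, which we take to be $0$. If $z$ is a unit vector, then \eqref{eq:rep} would give a nonzero codeword within distance $3$ of $0$, so $Y(z)=0$. Otherwise $z=\lambda-\e_b$ with $|\lambda|=2$ and $b\in V_\lambda$. In \eqref{eq:rep} we then have $c=(\lambda+\alpha)-(\e_b+3\e_i)\ne0$. Hence $Y(z)$ is the number of $i$ for which $\e_b+3\e_i\in\D_\lambda$.

Put $N=|V_\lambda|\in\{q-1,q-2\}$. Each $3\e_i$ with $i\in V_\lambda$ lies in one block, so $\sum_bY(\lambda-\e_b)=N$. For fixed $b$, there are $N^2$ ordered triples $(i,j,l)$ with $\e_b+\e_i+\e_j+\e_l\in\D_\lambda$. The cyclic shift acts on them with $Y(\lambda-\e_b)$ fixed points, so $Y(\lambda-\e_b)\equiv N^2\pmod3$. It follows that
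\begin{equation}\label{eq:Y1}
Y(\lambda-\e_b)=1\quad\text{for all }b\in V_\lambda,\quad\text{if }3\nmid N,
\end{equation}
and that $Y(Y-1)\ge2Y$ at these points if $3\mid N$. Summing over $\lambda$,
\begin{equation}\label{eq:YY}
\av{Y(Y-1)}=0\ \text{ if }q\equiv0,\qquad
\av{Y(Y-1)}\ge q(q-1)(q-2)\ \text{ if }q\equiv2\pmod3 .
\end{equation}

\emph{Second count.} Two different representations $(c,i,\alpha)$ and $(c',j,\alpha')$ of one point have $i\ne j$, by the minimum distance. They satisfy
\begin{equation}\label{eq:pair}
c+3\e_i-3\e_j=c'+\alpha-\alpha',\qquad \alpha_i=\alpha_j'=0 .
\end{equation}
Let $\Pi_{ij}(c)$ be the number of solutions $(c',\alpha,\alpha')$ of \eqref{eq:pair}. By double counting, $\av{Y(Y-1)}=\sum_{i\ne j}\av{\Pi_{ij}}$. To estimate $\Pi_{ij}(c)$, take $c=0$ and put $y=3\e_i-3\e_j$, which is not a codeword.

Suppose $y=c'+\e_a-\e_b$ for a codeword $c'$. Then $c'=(3\e_i+\e_b)-(3\e_j+\e_a)$ is a neighbor, so $a\ne i$ and $b\ne j$. No other codeword is within distance $2$ of $y$. The solutions are $(\alpha,\alpha')=(\e_a+\e_l,\e_b+\e_l)$ with $l\ne i,j$, and so $\Pi_{ij}=q-2$.

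Otherwise $y$ is a junction, because $y-\e_0\in\C+B(1,2)$. Exactly one of its pairs $(\lambda_l,\nu_l)$ has $i$ in $\lambda_l$, and exactly one has $j$ in $\nu_l$. Thus $X-2\le\Pi_{ij}\le X-1$. The part containing $i$ is simple: if it were $2\e_i$, then $\e_i+\nu_l-3\e_j$ would be a nonzero codeword within distance $3$ of $0$. By (O) and (E) we have $\Delta\le2$, so $q/2\le X\le q/2+1$. As $q\ge5$, this gives $1\le\Pi_{ij}\le q/2<q-2$.

In both cases $\Pi_{ij}\ge1$, so \eqref{eq:YY} excludes $q\equiv0\pmod3$.

\emph{The case $q\equiv2\pmod3$.} By \eqref{eq:YY}, the codewords $c$ for which some $c+3\e_i-3\e_j$ is a junction form a set whose indicator has average zero. This set misses arbitrarily large cubes. Taking a limit of translates of $\C$ as in Lemma~\ref{lem:compact}, we may assume that it is empty. Then, with any codeword translated to $0$ and for all $i\ne j$, there is a neighbor $u-v$ with $u\ge3\e_i$ and $v\ge3\e_j$. It is unique by Lemma~\ref{lem:design}.

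Fix $i$ and write $v=3\e_j+\e_{\pi(j)}$. By \eqref{eq:Y1} with $\lambda=2\e_i$, the map $\pi$ is a permutation of $[q]\setminus\{i\}$. These $v$ account for all multisets $2\e_j$, so they are the only non-simple blocks of $\D_{3\e_i}$. If $\pi(j)\ne j$, then two blocks of $\D_{3\e_i}$ through $j$ have one further point each, and the other blocks through $j$ have three. This gives $q-2\equiv2\pmod3$, which is false. Hence $v=4\e_j$. The same argument for $-\C$ gives $u=4\e_i$.

Thus $\C$ is invariant under the sublattice $4A_{q-1}$, of index $4^{q-1}$. Since $\C+B(2,1)$ is a tiling, the number $\beta=q\cdot\frac{q^2-q+2}2$ divides $4^{q-1}$. So $q$ is a power of two, and $4\mid q$. But then $\frac{q^2-q+2}2$ is odd and greater than one, a contradiction.
\end{IEEEproof}

\subsection{Alphabets of size $q\equiv1\pmod3$}

\begin{lemma}\label{lem:three2}
There is no tight code with $h=3$ and $q\equiv1\pmod3$.
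\end{lemma}
\begin{IEEEproof}
\emph{Odd $q$.} No block of $\D_{3\e_0}$ has the form $2\e_i+\nu$ with $\nu$ simple. Otherwise the junction $2\e_0-\nu$ would have the parts $2\e_0$ and $2\e_i$, contrary to (O). Every non-simple block is therefore of the form $2\e_i+2\e_j$, possibly with $i=j$. So each point $i\neq0$ lies in exactly one non-simple block, which has at most one further point. Counting the points joined to $i$ gives $q-2\equiv0$ or $1\pmod3$, a contradiction.

\emph{Even $q$.} Let $|\lambda|=2$ and $b\in V_\lambda$. Applying (E) to the junction $\lambda-2\e_b$, we find that
\begin{equation}\label{eq:22}
\big|\{i:2\e_b+2\e_i\in\D_\lambda\}\big|=2-\delta(\lambda).
\end{equation}

Suppose $q=4$, and write $[q]=\{a,a',b,b'\}$ in any order. By \eqref{eq:22}, $\D_{\e_a+\e_{a'}}$ contains $4\e_b$, $4\e_{b'}$, and $2\e_b+2\e_{b'}$. These cover all $3$-multisets on $\{b,b'\}$, so there are no other blocks. The same statement for $-\C$ shows that the neighbor giving the third block is $2\e_a+2\e_{a'}-2\e_b-2\e_{b'}$. Hence $\D_{2\e_0}$ contains both $2\e_1+2\e_2$ and $2\e_1+2\e_3$, contrary to \eqref{eq:22}.

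Now let $q\ge10$. For a $4$-multiset $v$, let $\tau(v)$ be the number of its entries that are at least $2$. Put $\eta(v)=1$ if its nonzero entries are $3,1$, put $\eta(v)=-2$ if they are $2,2$, and put $\eta(v)=0$ otherwise. Let $\eta_\lambda=\sum_{v\in\D_\lambda}\eta(v)$.

For $|\lambda|=2$ and $N=|V_\lambda|$, let $n_4,n_{31},n_{22}$ count the blocks of $\D_\lambda$ with the indicated nonzero entries. The multisets $3\e_i$ give $n_4+n_{31}=N$, and \eqref{eq:22} gives $n_4+2n_{22}=(2-\delta(\lambda))N$. Therefore $\eta_\lambda=-(q-2)$ if $\lambda$ is simple, and $\eta_\lambda=0$ otherwise.

Next let $\lambda$ be a simple $3$-multiset, so that $N=q-3\equiv1\pmod3$. For $b\in V_\lambda$, the supports of the $3$-multisets $v-\e_b$, where $v\ge\e_b$ is a block, partition $V_\lambda$. Their deficits thus sum to $2$ modulo $3$, and hence to at least $2$. Checking the five types of $4$-multisets shows that
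\[
\sum_{b:\,v_b>0}\delta(v-\e_b)=2\tau(v)+\eta(v).
\]
Since $\sum_{v\in\D_\lambda}\tau(v)=N$, we conclude that $\eta_\lambda\ge0$.

Summing these three facts over $\lambda$ gives the following relations, in which the sums run over all neighbors $u-v$:
\[
\sum\eta(v)\binom{s(u)}2=-\binom q2(q-2),\qquad
\sum\eta(v)\tau(u)=0,\qquad
\sum\eta(v)\binom{s(u)}3\ge0 .
\]
Put $g(u)=3\tau(u)-2\binom{s(u)}2+3\binom{s(u)}3$. For $s(u)=1,2,3,4$, the difference $3\tau(u)-g(u)$ equals $0,2,3,0$, respectively. So $0\le g(u)\le3\tau(u)$, and
\[
q(q-1)(q-2)\le\sum\eta(v)g(u)\le3\sum_{\eta(v)=1}\tau(u)\le3q(q-1).
\]
The last step holds because each of the $q$ designs $\D_{2\e_a}$ has $n_{31}\le q-1$. Thus $q\le5$, a contradiction.
\end{IEEEproof}

\section{Proofs of the main results}\label{sec:proof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
By Sections~\ref{sec:four} and~\ref{sec:three}, no tight code exists for $q\ge4$ and $h\ge3$. Lemma~\ref{lem:compact} therefore gives $\limsup_n\beta M_q(n,h)/|\triangle_n^{q-1}|<1$. It remains to note that $|\triangle_n^{q-1}|\sim n^{q-1}/(q-1)!$.
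\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:perfect}]
Put $q=m+1$. A tiling as in (a) corresponds to a code in $A_m$ of density $1/\beta$. Its minimum distance exceeds $h$, because $B(p,r)-B(p,r)=B(h,h)$ is the whole ball of radius $h$. Averaging over translates of this code gives $M_q(n,h)\ge|\triangle_n^{q-1}|/\beta$ for all $n$, contrary to Theorem~\ref{thm:main}. Part (b) is the case $h=2r$ of (a). Part (c) follows by comparing Theorem~\ref{thm:main} with the lower bound in \eqref{eq:KT}.
\end{IEEEproof}

\section{Concluding remarks and further work}\label{sec:end}

For every $h\ne2$, we have determined the alphabets over which multiset codes asymptotically meet the upper bound in \eqref{eq:KT}. Three questions are not settled here.
\begin{itemize}
\item The constant $\varepsilon(q,h)$ comes from compactness and is not explicit. The true leading constant of $M_q(n,h)$ is unknown for $q\ge4$, $h\ge3$, and so is the optimality of the Sidon set construction.
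\item For $h=2$ the bound is attained when $q-1$ is a prime power. The converse would imply the prime power conjecture for Abelian planar difference sets; see \cite[Thm 8]{KT}.
\item The definition of a diameter-perfect code in \cite{KT} allows an arbitrary anticode. For $q\ge4$ and $h\ge3$, Theorem~\ref{thm:main} shows that such a code of minimum distance $h+1$ would need an anticode of diameter $h$ with more than $\beta(h,q)$ points. Kova\v{c}evi\'c \cite[Thm 1.1]{K26} proved that $A_3$ has no such anticode. Hence $A_3$ has no diameter-perfect code of minimum distance at least $4$, linear or not. In higher dimensions the same conclusion would follow from his conjecture that $\beta(h,q)$ is always the largest anticode size.
\end{itemize}

\end{document}
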